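\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Int}{\operatorname{Int}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{The Triple Lattice PETs at Every Irrational Parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The triple lattice PETs form a one-parameter family of polygon exchanges. R.~Yi proved that the family is renormalizable and determined the limit set at one parameter, $\phi=\frac{\sqrt5-1}{2}$.

We describe the system at every irrational parameter. Almost every point is periodic, and we find all the periods. The limit set is a closed curve, on which the map is the cube of an explicit exchange of three intervals. The aperiodic dynamics is minimal, uniquely ergodic and weakly mixing. We compute the Hausdorff dimension, the packing dimension and an exact Hausdorff gauge of the limit set. The dimensions fill the interval $[1,\log(\sqrt2-1)/\log\phi]$, so Yi's value is the maximum. Two parameters have similar first return maps near their limit sets if and only if they are equivalent under $GL_2(\Z)$.
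\end{abstract}

\maketitle

\section{Introduction}
A \emph{polytope exchange transformation} (PET) cuts a polytope $X$ into finitely many convex pieces and reassembles $X$ by translating them. The map $f$ is left undefined on the boundaries of the pieces.

\begin{definition}
\begin{enumerate}
\item A point is \emph{regular} if all its forward and backward iterates are defined.
\item A \emph{periodic tile} is a connected component of the set of periodic points. Equivalently, it is the open convex set of points which share one periodic itinerary.
\item The \emph{limit set} $\Lambda$ consists of the points all of whose neighborhoods meet infinitely many periodic tiles. The \emph{aperiodic set} $\Lambda'$ consists of the regular points which are not periodic.
\item For $Y\subset X$, we write $f|_Y$ for the first return map to $Y$, acting on regular points.
\end{enumerate}
\end{definition}

Three basic questions about a PET are what its periodic tiles are, how large $\Lambda$ is, and how $f$ acts on $\Lambda'$. We answer them for the triple lattice PETs.

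\subsection{Background}
Most of what is known about these questions comes from renormalization. An early example is the work of Adler, Kitchens and Tresser \cite{AKT}. Renormalizable families were found by Hooper \cite{H}, Schwartz \cite{S}, and Lowenstein and Vivaldi \cite{LV}. Schwartz introduced the multigraph construction of PETs and classified the topology of the limit sets of the octagonal PETs. B\'edaride and Bertazzon \cite{BB} studied an exchange of a square and a rectangle by isometries. They related its aperiodic dynamics to a rotation, and expressed the dimension for almost every parameter by a Lyapunov exponent. Ashwin, Goetz, Peres and Rodrigues \cite{AGPR} studied invariant curves of piecewise isometries which carry interval exchanges, and Peres and Rodrigues \cite{PR} constructed such curves as limits of polygonal ones.

Yi \cite{Y} introduced the triple lattice PETs $f_s$, $0<s<1$. She proved, with computer assistance, that $f_s$ has a first return map similar to $f_{R(s)}$ for an explicit map $R$. At the fixed point $\phi=\frac{\sqrt5-1}2$ of $R$ she found a substitution on trapezoids. She deduced that $\Lambda_\phi$ is a limit of embedded polygons and has Hausdorff dimension
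\[
d_*=\frac{\log(\sqrt2-1)}{\log\phi}=1.8315\ldots.
\]
We know of no earlier description of the limit sets at parameters inequivalent to $\phi$, or of the aperiodic dynamics at any parameter.

Our trapezoids $A,B,C$, substitution rule and Shield Lemma generalize those of \cite{Y}. The new tool is a reduction to a map of one trapezoid with only two pieces, comparable to the map in \cite{BB}. No proof uses a computer.

\subsection{Triple Lattice PETs}
Let $\zeta=e^{i\pi/3}$ and $\omega=\zeta^2$. Throughout, $(x,y)$ denotes the point $x+y\zeta$. For $i\in\Z/3\Z$ put
\[
F_i=\omega^i\big([0,1]\times[0,s]\big),\qquad L_i=\omega^i(\Z s\zeta+\Z\omega).
\]
Our lengths are half of those in \cite{Y}. Both $F_i$ and $F_{i+1}$ are fundamental domains of $L_i$. Let $g$ move a point of $\Int F_i$ into $\Int F_{i+1}$ by a vector of $L_i$, whenever this is possible. The triple lattice PET is $g^3:F_0\to F_0$. Following Yi, we move a slice of $F_0$ from one end to the other (Section \ref{cut}) and call the resulting system $(X_s,f_s)$.

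\begin{remark}
Our parallelograms share a vertex at the origin. The text of \cite{Y} also speaks of centering each $F_i$ at the origin. The explicit partition used in the proofs of \cite{Y} belongs to the placement with a common vertex, and not to the centered one. We make the comparison in Section \ref{data}.
\end{remark}

\subsection{Main Results}
For rational $s$ the translation vectors lie in a lattice, so every regular point is periodic. From now on $s$ is irrational. We number its continued fraction digits from zero and put
\[
s=(0;a_0,a_1,a_2,\dots),\qquad \theta=(0;2a_1,2a_2,\dots).
\]
Let $q_n$ and $Q_n$ be the denominators of $(0;a_1,\dots,a_n)$ and $(0;2a_1,\dots,2a_n)$, with $q_0=Q_0=1$ and $q_{-1}=Q_{-1}=0$. Define two positive decreasing sequences by
\begin{align*}
\ell_0&=s,& \ell_1&=1-a_0s,& \ell_{n-1}&=a_n\ell_n+\ell_{n+1},\\
m_0&=1,& m_1&=\theta,& m_{n-1}&=2a_nm_n+m_{n+1}.
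\end{align*}
In Section \ref{core} we define three trapezoids $A=A_s$, $B$ and $C$ in $X_s$, with long base $\ell_0$ and legs $\ell_1$. Their union is the \emph{core}.

\begin{theorem}[Renormalization]\label{ren}
\begin{enumerate}
\item Let $s'=1/s-a_0$. There are a trapezoid $Y_s\subset A_s$ and a similarity $Y_s\to A_{s'}$ of ratio $1/s$ which conjugates $f_s|_{Y_s}$ to $f_{s'}|_{A_{s'}}$.
\item Let $s'\in(0,1)$ be any irrational. Then $s$ and $s'$ lie in one $GL_2(\Z)$ orbit if and only if there are open polygons $U\subset X_s$ and $U'\subset X_{s'}$, meeting the limit sets, such that a similarity $U\to U'$ conjugates $f_s|_U$ to $f_{s'}|_{U'}$.
\end{enumerate}
\end{theorem}

Part (1) is a form of Yi's theorem for the Gauss map. Part (2) shows that renormalization relates no further parameters. Our proof also follows the orbits between returns, and this gives the remaining results.

\begin{theorem}[Periodic pattern]\label{per}
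Almost every point of $X_s$ is periodic. Outside the core, $f_s^2$ fixes every regular point and there are finitely many periodic tiles. The periodic tiles in the core are equilateral triangles, arranged in levels $n\geq1$. Level $n$ consists of $3(Q_n-Q_{n-1})$ triangles of side $\ell_n-\ell_{n+1}$. They form two cycles, of periods
\[
\frac{3(Q_n-Q_{n-1})-1}{2}\quad\text{and}\quad\frac{3(Q_n-Q_{n-1})+1}{2}.
\]
\end{theorem}

Let $E$ be the following exchange of three intervals of $[0,3)$:
\[
E(t)=\begin{cases}t+1+\theta&\text{if }0\le t<2-\theta,\\ t-1+\theta&\text{if }2-\theta\le t<2,\\ t-2&\text{if }2\le t<3.\end{cases}
\]

\begin{theorem}[Dynamics]\label{dyn}
There is a continuous surjection $\gamma:\R/3\Z\to\Lambda_s$ with the following properties.
\begin{enumerate}
\item The curve $\gamma$ is a uniform limit of simple closed polygonal curves. The points of $\Lambda_s$ with more than one preimage form a countably infinite set.
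\item The set $\gamma^{-1}(\Lambda'_s)$ is $E$-invariant and has full measure. The map $\gamma$ sends it homeomorphically onto $\Lambda_s'$, and on it $f_s\circ\gamma=\gamma\circ E^3$.
\item The image $\mu$ of normalized length under $\gamma$ is the only $f_s$-invariant probability measure on $\Lambda_s'$. It is weakly mixing. Every aperiodic orbit is equidistributed for $\mu$, and hence dense in $\Lambda_s$.
\end{enumerate}
\end{theorem}

Let $\rho$ be the function with $\rho(\ell_n)=m_n$ which is affine on each $[\ell_{n+1},\ell_n]$. Write $\mathcal H^\rho$ for the Hausdorff measure with gauge $\rho$, and $\dim_P$ for packing dimension.

\begin{theorem}[Dimension]\label{dim}
We have $0<\mathcal H^\rho(\Lambda_s)<\infty$, and $\mu$ is the normalized restriction of $\mathcal H^\rho$ to $\Lambda_s$. Moreover,
\[
\dim_H\Lambda_s=\liminf_{n\to\infty}\frac{\log Q_n}{\log q_n},\qquad
\dim_P\Lambda_s=\limsup_{n\to\infty}\frac{\log Q_n}{\log q_n}.
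\]
These numbers are also the lower and upper box dimensions. The set $\Lambda'_s$ has the same dimensions.
\end{theorem}

\begin{theorem}[Range of the dimension]\label{range}
Put $\Pi_n=a_1a_2\cdots a_n$.
\begin{enumerate}
\item The pairs $(\dim_H\Lambda_s,\dim_P\Lambda_s)$ are exactly the pairs $(d_1,d_2)$ with $1\le d_1\le d_2\le d_*$.
\item $\dim_H\Lambda_s=d_*$ if and only if $\Pi_n^{1/n}\to1$, and $\dim_H\Lambda_s=1$ if and only if $\Pi_n^{1/n}$ is unbounded.
\item $\mathcal H^{d_*}(\Lambda_s)$ is always finite. It is positive if and only if $a_n=1$ for all large $n$.
\item Let $\vartheta(x)$ be obtained by doubling every digit of $x$. For almost every $s$,
\[
\dim_H\Lambda_s=\dim_P\Lambda_s=-\frac{12}{\pi^2}\int_0^1\frac{\log\vartheta(x)}{1+x}\,dx .
\]
\end{enumerate}
\end{theorem}

For example, if $a_n=k$ for all large $n$, the dimension is
\[
\log\big(k+\sqrt{k^2+1}\big)\Big/\log\frac{k+\sqrt{k^2+4}}{2}.
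\]
The case $k=1$ is Yi's formula.

\subsection{Outline}
Section 2 fixes coordinates and collects standard facts. Section 3 reduces $f_s$ to a map of a trapezoid. In Section 4 we renormalize that map, prove Theorem \ref{ren} and find the periodic tiles. Section 5 constructs the curve and proves its symmetry. Section 6 treats the limit set and completes the proofs. Section 7 compares our formulas with the data in \cite{Y}.

\section{Preliminaries}
\subsection{Two Involutions}
The construction of $g$ commutes with $\omega$. Hence $g^3=h^3$ on $F_0$, where $h=\omega^{-1}g:F_0\to F_0$. We have $\omega^{-1}(x,y)=(y,-x-y)$, and $\omega^{-1}L_0$ is generated by $(s,-s)$ and $(1,0)$. It follows that $h=\tau\sigma$, where
\begin{equation}\label{inv}
\sigma(x,y)=\big(x,\ (-x-y)\bmod s\big),\qquad \tau(x,y)=\big((-x-y)\bmod 1,\ y\big).
\end{equation}
These maps are involutions. A point is regular exactly when its orbit under $\sigma$ and $\tau$ avoids $\partial F_0$.

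\subsection{Cut-and-Paste Operation}\label{cut}
Put $w=\ell_1$ and $b=s-w$. The line $x=w$ contains no regular point. Indeed, $\tau$ sends it into the line $x+y=a_0s$, which $\sigma$ sends into $\partial F_0$. Yi's operation moves the slice $x<w$ to the right end of $F_0$. On the result we use the coordinates
\[
u=\begin{cases}x+s&\text{if }x<w,\\ x+s-1&\text{if }x>w,\end{cases}\qquad v=y.
\]
Thus $X_s=[s+w-1,s+w]\times[0,s]$. We keep the names $\sigma,\tau,h$, so that $f_s=h^3$. Now $\tau$ replaces $u$ by $2s-u-v$ modulo $1$. The map $\sigma$ replaces $v$, modulo $s$, by $b-u-v$ if $u<s$ and by $-u-v$ if $u>s$.

\subsection{Continued Fractions}
From $s=q_n\ell_n+q_{n-1}\ell_{n+1}$ and $1=Q_nm_n+Q_{n-1}m_{n+1}$ we get
\begin{equation}\label{size}
\frac{s}{2q_n}\le\ell_n\le\frac s{q_n},\qquad \frac1{2Q_n}\le m_n\le\frac1{Q_n}.
\end{equation}
The number $q_n$ is an entry of the product of the matrices $\left(\begin{smallmatrix}a_j&1\\1&0\end{smallmatrix}\right)$, whose norms are $\frac12\big(a_j+\sqrt{a_j^2+4}\big)\le a_j/\phi$. Together with the recursions for $q_n$ and $Q_n$, this gives
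\begin{equation}\label{crude}
\Pi_n\le q_n\le\phi^{-n}\Pi_n,\qquad (2\phi)^nq_n\le 2^n\Pi_n\le Q_n\le 2^nq_n.
\end{equation}
Put $\beta_n=m_n/\ell_n$. Since $2\phi>1$, we have $\beta_n\to0$. With $k=a_{n+1}$ we have $2k<m_n/m_{n+1}<2k+1$ and $k<\ell_n/\ell_{n+1}<k+1$. Therefore
\begin{equation}\label{gauge}
\beta_n/3\le\beta_{n+1}\le\rho(\delta)/\delta\le\beta_n\qquad\text{for }\ell_{n+1}\le\delta\le\ell_n.
\end{equation}
As $\ell_{n+2}<\ell_n/2$, the function $\rho$ is doubling: $\rho(\delta)=O(\rho(\delta/2))$.

We also use three classical facts \cite{RS}. Two irrationals lie in one $GL_2(\Z)$ orbit exactly when their expansions have a common tail. The Gauss map is ergodic for the measure $dx/((1+x)\log2)$. For almost every $s$, $\frac1n\log q_n\to\pi^2/(12\log2)$.

\subsection{Hausdorff Dimension}\label{haus}
Write $\mathbb D(z,\delta)$ for the closed disc, and $\asymp$ for equality up to bounded factors. Let $\mu$ be a probability measure with compact support $\Lambda$. Suppose that $\mu(\mathbb D(z,\delta))\asymp\rho(\delta)$, uniformly for $z\in\Lambda$ and small $\delta$. The mass distribution principle and the Vitali covering lemma give the following; see \cite[Chapter 2]{F}.
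\begin{enumerate}
\item $\mathcal H^\rho(V)\asymp\mu(V)$ for Borel sets $V\subset\Lambda$.
\item The least number of $\delta$-discs covering $\Lambda$ is $\asymp1/\rho(\delta)$.
\item If $V\subset \Lambda$ and $\mu(V)>0$, then $\dim_HV$ and $\dim_PV$ are the lower and upper limits of $\log\rho(\delta)/\log\delta$ as $\delta\to0$.
\end{enumerate}

\section{The Trapezoid Picture}
\subsection{The Trapezoid Map}
For $p>q>0$ consider the equilateral triangle and the isosceles trapezoid
\[
\triangle(q)=\{x\ge0,\ y\ge0,\ x+y\le q\},\qquad T(p,q)=\triangle(p)\cap\{y\le q\}.
\]
We use the Euclidean isometries
\[
S(x,y)=(y,x),\qquad J_p(x,y)=(p-x-y,\,y),\qquad G_q(x,y)=(x+y,\,q-y).
\]
The reflection $J_p$ preserves $T(p,q)$. The glide reflection $G_q$ satisfies $G_q^2(x,y)=(x+q,y)$ and $G_q^{-1}(x,y)=(x+y-q,q-y)$.

The line $x=p-q$ cuts $T(p,q)$ into a parallelogram $P$ on the left and a triangle $D$ on the right. Define
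\[
H(x,y)=\begin{cases}G_q(x,y)&\text{on }\Int P,\\ SJ_qSJ_p(x,y)=(p-x-y,\ x-p+q)&\text{on }\Int D.\end{cases}
\]
The two branches send $P$ to $J_pP$ and $D$ to $J_pD=\triangle(q)$. The map $J_pH$ is a half turn of $P$ and a reflection of $D$. It is thus an involution, and
\begin{equation}\label{rev}
H^{-1}=J_pHJ_p.
\end{equation}
We write $T_n=T(\ell_n,\ell_{n+1})$, and $H_n$ for the map on $T_n$. Regular points and first return maps are defined for $H_n$ as for a PET.

\subsection{The Core}\label{core}
Define three isometric embeddings of $T_0=T(s,w)$ in $X_s$ by
\[
\iota_A(x,y)=(s-x-y,\,x),\quad \iota_B(x,y)=(x+y,\,s-y),\quad \iota_C(x,y)=(s+y,\,s-x-y).
\]
Their images are
\begin{gather*}
A=\{u\ge0,\ v\ge0,\ b\le u+v\le s\},\qquad B=\{u\le s,\ b\le v\le s,\ u+v\ge s\},\\
C=\{s\le u\le s+w,\ v\ge0,\ u+v\le 2s\}.
\end{gather*}

\begin{lemma}\label{model}
We have $h\iota_C=\iota_A$ on $\Int T_0$, and
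\begin{align*}
h\iota_A&=\iota_BH_0,& h\iota_B&=\iota_CH_0&&\text{on }\Int P,\\
h\iota_A&=\iota_CH_0,& h\iota_B&=\iota_BH_0&&\text{on }\Int D.
\end{align*}
For $z\in T_0$, each of $\iota_Az,\iota_Bz,\iota_Cz$ is regular exactly when $z$ is regular for $H_0$. The set of regular points of the core is invariant under $h$ and $h^{-1}$.
\end{lemma}

\begin{proof}
Let $c=0$ on $A$ and on $\iota_BP$, let $c=s$ on $\iota_BD$, and let $c=w$ on $C$. In the interior of each of these sets, $\sigma(u,v)=(u,b+s+c-u-v)$. Hence
\begin{equation}\label{hform}
h(u,v)=(v+w-c,\ b+s+c-u-v),
\end{equation}
with the first coordinate read modulo $1$. Substituting the three embeddings in the right side gives the five identities. The values lie in the core, so no reduction modulo $1$ is needed. The identities show that regular points of $H_0$ lift to regular points of $h$.

Conversely, regular points of $h$ avoid the lines $v=0$, $v=s$, $u=s$ and $u=s+w$. Applying $\tau$, we see that they avoid $u+v=s$ and $u+v=b$. Applying $\sigma$, we see that they avoid the segments
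\[
\{u+v=b+s,\ u<s\},\qquad\{u+v=2s,\ u>s\},\qquad\{v=b,\ 0<u<s\}.
\]
Applying $\tau$ again, we see that they avoid $\{u=0,\ b<v<s\}$. Together with $h\iota_C=\iota_A$, this shows that if a lift of $z$ is regular, then $z\in\Int P\cup\Int D$. The same holds for $J_sz$, because $\tau\iota_A=\iota_CJ_s$ and $\tau\iota_B=\iota_BJ_s$. So $H_0z$ and $H_0^{-1}z$ are defined. By the identities they have regular lifts too, and we can repeat the argument.
\end{proof}

\begin{lemma}\label{outside}
Outside the core, $h^6$ fixes every regular point, and there are finitely many periodic tiles.
\end{lemma}

\begin{proof}
Both $\sigma$ and $\tau$ act as reflections on the triangle $Z=\{u\le s,\ v\le b,\ u+v\ge s\}$. In the coordinates of \eqref{inv}, the region $x+y\ge1$ is $B\cup Z$. So along an orbit outside the core, $\tau(x,y)=(e-x-y,y)$ with a constant $e$, equal to $2$ in $Z$ and to $1$ elsewhere. The $h$-orbit $(x_n,y_n)$ then satisfies
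\[
y_{n+1}\equiv-x_n-y_n\pmod s,\qquad x_{n+1}=e-x_n-y_{n+1}.
\]
Modulo $s$ we get $y_{n+2}\equiv x_n-e$ and $y_{n+3}\equiv-x_n-y_{n+1}\equiv y_n$. Hence $y_{n+3}=y_n$. Also $x_{n+2}=x_n+y_{n+1}-y_{n+2}$, so
\[
x_6-x_0=y_1-y_2+y_3-y_4+y_5-y_6=0.
\]
Finally, only finitely many itineraries of $f_s$ have period $1$ or $2$.
\end{proof}

\section{Proof of the Renormalization Theorem}
When $n$ is fixed, we abbreviate
\[
p=\ell_n,\quad q=\ell_{n+1},\quad r=\ell_{n+2},\quad k=a_{n+1},\quad G=G_q,
\]
so that $p=kq+r$.

\subsection{The First Return}
The lines $x=r$ and $x+y=r$ cut $\Int\triangle(q)$ into three open pieces
\[
W_1=\{x>r\},\qquad W_2=\{x<r<x+y\},\qquad W_3=\{x+y<r\}.
\]
The closure of $W_2\cup W_3$ is $ST_{n+1}$.

\begin{lemma}\label{return}
Under $H_n$, a point of $W_i$ takes $2k-3+i$ steps in $P$ and then one step in $D$, which is its first return to $\triangle(q)$. The return map rotates the triangle $W_1$ onto itself, and it equals $SH_{n+1}^{-1}S$ on $W_2\cup W_3$. Every regular point of $T_n$ has the form $H_n^jz=G^jz$ with $z\in W_i$ and $0\le j\le 2k-3+i$.
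\end{lemma}

\begin{proof}
We have $G^{2j}(x,y)=(x+jq,y)$ and $G^{2j+1}(x,y)=(x+y+jq,q-y)$. For $(x,y)\in\Int\triangle(q)$, the first coordinates $x,\ x+y,\ x+q,\dots$ increase. The orbit stays in $P$ until they reach $p-q=(k-1)q+r$. If $x=r$ or $x+y=r$, this value is attained and the point is not regular. Otherwise the orbit enters $\Int D$ and returns as follows.
\[
\begin{array}{c|c|c|c}
&\text{steps in }P&\text{point of }D&\text{its image}\\ \hline
W_1&2k-2&(x+(k-1)q,\ y)&(q+r-x-y,\ x-r)\\
W_2&2k-1&(x+y+(k-1)q,\ q-y)&(r-x,\ x+y-r)\\
W_3&2k&(x+kq,\ y)&(r-x-y,\ x+q-r)
\end{array}
\]
There is no earlier return, since $GP$ misses $\Int\triangle(q)$. The first map cyclically permutes the vertices $(r,0),(q,0),(r,q-r)$ of $W_1$. The second is $SG_r^{-1}S$. The third is $S(SJ_rSJ_q)^{-1}S$. For the last assertion, note that $H_n^{-1}=G^{-1}$ outside $\triangle(q)$, so every backward orbit enters $\triangle(q)$.
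\end{proof}

In particular, $z\in T_{n+1}$ is regular (or periodic) for $H_{n+1}$ exactly when $Sz$ is so for $H_n$.

\subsection{Substitution Rule}
Let $O_n$ be the closure of $\triangle(\ell_n)\setminus T_n$, an equilateral triangle of side $\ell_n-\ell_{n+1}$.

The triangles $G^j\triangle(q)$ with $0\le j\le 2k-2$ tile $T_n\cap\{x+y\le kq\}$. The rest of $T_n$ is $G^{2k-1}([0,r]\times[0,q])$, and $[0,r]\times[0,q]$ is tiled by $ST_{n+1}$ and $G\triangle(r)$. Hence $T_n$ is tiled by the following \emph{children} and \emph{caps}:
\begin{equation}\label{sub}
\begin{array}{lll}
\text{children:}&G^jST_{n+1}\quad(0\le j\le2k-1),&\quad G^{2k}T_{n+2};\\[2pt]
\text{caps:}&G^jSO_{n+1}\quad(0\le j\le 2k-2),&\quad G^{2k}O_{n+2}.
\end{array}
\end{equation}
We order the children as listed.

Start with $T_0$ and iterate this rule. Each trapezoid or cap obtained is the image of some $T_n$ or $O_n$ under a composition of the displayed isometries. We call $n$ its \emph{level} and the composition its \emph{chart}. Let $\mathcal T_0=\{T_0\}$, and obtain $\mathcal T_{n+1}$ from $\mathcal T_n$ by replacing each trapezoid of level $n$ with its children. By induction, $\mathcal T_n$ consists of $Q_n$ trapezoids of level $n$ and $Q_{n-1}$ of level $n+1$. The number of caps of level $n\ge1$ is
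\[
N_n=(2a_n-1)Q_{n-1}+Q_{n-2}=Q_n-Q_{n-1}.
\]
Put $K=\bigcap_n\bigcup_{V\in\mathcal T_n}V$.

\begin{lemma}\label{caps}
The periodic points of $H_0$ are the interior points of the caps. The caps of level $n$ form one cycle. Every other regular point is interior to a trapezoid of $\mathcal T_n$ for each $n$. Moreover,
\[
\Lambda_s=\iota_AK\cup\iota_BK\cup\iota_CK,
\]
and $\Lambda_s'$ is the set of regular points of $\Lambda_s$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{return} to $H_n$, and also to $H_{n+1}$ for the piece $W_3=\Int\triangle(r)$. It gives three facts about \eqref{sub}. Regular points lie in the interiors of the pieces. The interiors of the caps consist of periodic points. The chart of each child identifies regular points with regular points, and periodic points with periodic points.

For a regular point of a piece, we also have $G^jSz=H_n^jSz$ or $G^{2k}z=H_n^{2k}S^2z$. Furthermore $S$ sends each $H_{n+1}$-orbit into an $H_n$-orbit. By induction, a regular point with coordinate $z$ in a chart of level $n$ lies on the $H_0$-orbit of $S^nz$.

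A regular point in no cap is therefore interior to a member of every $\mathcal T_n$. Its orbit meets $S^nT_n\subset\triangle(\ell_n)$ for arbitrarily large $n$. So the orbit accumulates at the origin, which is not regular, and the point is not periodic. Thus the open caps are the components of the periodic set, and $H_0$ permutes them. All caps of level $n$ lie in the cycle of $S^nO_n$. By Lemma \ref{return} this cycle avoids the interior of $S^nT_n$, which contains the open caps $\Int S^jO_j$ with $j>n$. So different levels give different cycles.

By Lemma \ref{model}, the periodic tiles in the core are the three lifts of the open caps. Each trapezoid contains infinitely many caps, and the members of $\mathcal T_n$ have diameter at most $\ell_n$. So the three copies of $K$ lie in $\Lambda_s$. For each $n$, all but finitely many tiles lie in the lifts of $\mathcal T_n$, by Lemma \ref{outside}. This gives the reverse inclusion. Finally, aperiodic points lie in the copies of $K$, and no point of an open tile lies in $\Lambda_s$.
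\end{proof}

\subsection{The Periods}\label{periods}
We prove Theorem \ref{per}, except for its first sentence, which is proved in Section \ref{last}. It remains to see how the cycle of $N=N_n$ caps lifts to the core.

Follow an $h$-orbit over this cycle. Let $\epsilon_j=1$ or $-1$ according as its $j$-th visit to $A\cup B$ is in $A$ or in $B$. By Lemma \ref{model}, successive visits project to successive iterates of $H_0$, and the sign changes exactly at the steps in $P$. Attach to the steps in $P$ and $D$ the following isometries of $\Z$:
\[
\kappa_P(\nu)=-\nu-1,\qquad\kappa_D(\nu)=\nu+1.
\]
By induction on $j$, their composition along the first $j$ steps is
\begin{equation}\label{cocycle}
\nu\mapsto\epsilon_j(\epsilon_0\nu+\epsilon_0+\dots+\epsilon_{j-1}).
\end{equation}
To a backward step we attach the inverse isometry.

Suppose that the steps of some $H_i$ carry a reflection $\kappa_P$ on $P$ and a unit translation $\kappa_D$ on $D$. By Lemma \ref{return}, the first return carries $\kappa_D$ on $W_1$ and $W_3$, and $\kappa_D\kappa_P$ on $W_2$. So the steps of $H_{i+1}$ carry the reflection $(\kappa_D\kappa_P)^{-1}$ on $P$ and the unit translation $\kappa_D^{-1}$ on $D$. By induction, and by the statement for $W_1$, the composition around the cycle of caps of level $n$ is a unit translation.

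Now \eqref{cocycle} gives $\epsilon_N=\epsilon_0$ and $\epsilon_0+\dots+\epsilon_{N-1}=\pm1$. The two choices of $\epsilon_0$ give two $h$-cycles of triangles, with opposite sums. Each cycle visits $C$ as often as $A$, because $h(C)=A$. So their lengths are
\[
2\cdot\frac{N\pm1}2+\frac{N\mp1}2=\frac{3N\pm1}2.
\]
These numbers are prime to $3$, so the cycles are also cycles of $f_s=h^3$. A translation which preserves a triangle is the identity. Hence the lengths are the periods of the points. \qed

\subsection{Proof of Theorem \ref{ren}}
(1) Let $z$ be regular for $H_0$. Suppose that the $j$-th return of $\iota_Az$ to $A\cup B$ under $h$ occurs at time $i$. Near $z$ we have $h^i\iota_A=\iota H_0^j$ with $\iota\in\{\iota_A,\iota_B\}$. The linear part of $h$ is $\omega^{-1}$, that of $\iota_A$ is $\omega$, and $\iota_B$ reverses orientation. So $H_0^j$ is a translation near $z$ exactly when $\iota=\iota_A$ and $3$ divides $i$. Thus the visits of the $f_s$-orbit of $\iota_Az$ to $A$ are the points $\iota_AH_0^jz$ for which $H_0^j$ is a translation near $z$.

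This description passes to first return maps and is preserved by similarities. By Lemma \ref{return} and \eqref{rev}, the isometry $J_{\ell_1}S$ conjugates the first return of $H_0$ on $ST_1$ to $H_1$, branch by branch. Scaling by $1/s$ turns $H_1$ into the map $H_0$ of the parameter $s'$. So $Y_s=\iota_A(ST_1)$ has the required property.

(2) If $s$ and $s'$ have a common tail, iterate (1) for both, and take the interiors of the resulting trapezoids. They meet the limit sets, because $\Int A$ contains aperiodic points at every parameter. This follows from Theorem \ref{dyn}(2), whose proof does not use the present theorem.

Conversely, let $\psi:U\to U'$ be a conjugating similarity of ratio $\lambda$. It sends periodic tiles with closure in $U$ to periodic tiles. Since $U$ meets $\Lambda_s$, it contains a lifted trapezoid $V$ of some level $n$. After passing to a descendant, we may assume that $\psi$ sends all tiles in $V$ into the core. All tiles in the cores have sides in the same three directions. So the linear part of $\psi$ is $\lambda$ times a symmetry of $\Z[\omega]$.

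Put $M_s=\Z+\Z s$. The set $M_s+M_s\zeta$ is a $\Z[\omega]$-module, is invariant under these symmetries, and contains the vertices of all tiles in the core. In the chart of $V$, the caps $SO_{n+1}$ and $O_{n+2}$ have $(r,0)$, $(q,0)$ and $(0,r)$ among their vertices. Since $q$ and $r$ generate $M_s$, the differences of these points generate the module. Hence $\lambda M_s\subset M_{s'}$. The same argument for $\psi^{-1}$ gives $\lambda M_s=M_{s'}$. So $(\lambda,\lambda s)$ and $(1,s')$ are bases of one group, and $s'\in GL_2(\Z)s$. \qed

\section{Symmetry}
\subsection{The Curves}
Let $\mathcal C_n$ be the set of continuous maps $\xi:[0,m_n]\to T_n$ such that
\[
\xi(0)=(0,0),\quad \xi(m_{n+1})=(0,\ell_{n+1}),\quad \xi(m_n)=(\ell_n,0),\quad \xi([0,m_{n+1}])\subset\triangle(\ell_{n+1}).
\]
In the uniform metric, $\mathcal C_n$ is nonempty and complete, with diameter at most $\ell_n$. For $\xi\in\mathcal C_{n+1}$ define $\hat\xi:\R\to\R^2$ by
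\[
\hat\xi(t+jm_{n+1})=G^jS\xi(t),\qquad 0\le t\le m_{n+1},\quad j\in\Z.
\]
This map is well defined and continuous, because $S\xi(m_{n+1})=(0,q)=G(0,0)$.

Recall that $m_n=2km_{n+1}+m_{n+2}$. The first $2k$ arcs of $\hat\xi$ on $[0,m_n]$ lie in the children $G^jST_{n+1}$. The remaining arc lies in $G^{2k}\triangle(r)$ and ends at $G^{2k}(r,0)=(p,0)$. So restricting $\hat\xi$ to $[0,m_n]$ defines an isometric embedding $\mathcal C_{n+1}\to\mathcal C_n$.

The images in $\mathcal C_n$ of the spaces $\mathcal C_j$, $j>n$, are nested closed sets with diameters tending to zero. Let $\gamma_n$ be their common point. Then
\begin{equation}\label{curve}
\gamma_n=\hat\gamma_{n+1}\ \text{ on }[0,m_n],\qquad\text{and hence}\qquad\gamma_n=\gamma_{n+2}\ \text{ on }[0,m_{n+2}].
\end{equation}
Thus $\gamma_n$ is the concatenation of the curves of the children of $T_n$, in order. Each trapezoid of level $j$ in $T_0$ receives a parameter interval of length $m_j$, on which $\gamma_0$ is the image of $\gamma_j$ under the chart. The intervals of $\mathcal T_n$ tile $[0,1]$. Since the diameters of the trapezoids tend to zero, $\gamma_0([0,1])=K$.

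\subsection{Reflection Symmetry}
The rule \eqref{sub} is not symmetric, but the curves are.

\begin{lemma}\label{sym}
For $0\le t\le m_n$ we have $\gamma_n(m_n-t)=J_{\ell_n}\gamma_n(t)$.
\end{lemma}

\begin{proof}
Let $e_n\le\ell_n$ be the largest distance between the two sides. Put $\Gamma=\hat\gamma_{n+1}$. Since $J_p=G^{2k}J_r$, we have
\[
e(t):=|\Gamma(m_n-t)-J_p\Gamma(t)|=|\Gamma(m_{n+2}-t)-J_r\Gamma(t)|\qquad(t\in\R).
\]
The identity $J_rG=G^{-1}J_r$ shows that $e(t)$ has period $m_{n+1}$.

On $[0,m_{n+2}]$ we have $\Gamma=\gamma_{n+2}$, so $e(t)\le e_{n+2}$ there. For $t\in[m_{n+2},m_{n+1}]$ put $t'=t-m_{n+2}$. Then
\[
\Gamma(m_{n+2}-t)=G^{-1}S\gamma_{n+1}(m_{n+1}-t'),\qquad J_r\Gamma(t)=J_rSG_r\gamma_{n+1}(t').
\]
Both $J_rSG_r$ and $G^{-1}SJ_q$ send $(x,y)$ to $(-x,x+y)$. Hence $e(t)\le e_{n+1}$ for these $t$.

We have shown that $e_n\le\max(e_{n+1},e_{n+2})$ for all $n$. Since $e_n\to0$, every $e_n$ vanishes.
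\end{proof}

\begin{corollary}\label{rot}
If $\gamma_0(t)$ is regular, then $H_0\gamma_0(t)=\gamma_0\big((t+\theta)\bmod1\big)$.
\end{corollary}

\begin{proof}
If $t\le1-\theta$, then $G_w\gamma_0(t)=\gamma_0(t+\theta)$ by \eqref{curve}. This point lies in $T_0$, which forces $\gamma_0(t)\in P$. If $t\ge1-\theta$, Lemma \ref{sym} gives $\gamma_0(t)=J_sS\gamma_1(1-t)\in D$ and
\[
\gamma_0(t+\theta-1)=S\gamma_1\big(\theta-(1-t)\big)=SJ_w\gamma_1(1-t)=SJ_wSJ_s\gamma_0(t).\qedhere
\]
\end{proof}

\section{Limit Set $\Lambda_s$ for Irrational $s$}
For $0\le t\le1$ define
\[
\gamma(t)=\iota_A\gamma_0(t),\qquad\gamma(1+t)=\iota_B\gamma_0(t),\qquad\gamma(2+t)=\iota_C\gamma_0(t).
\]
These arcs join up at $(0,s)$, $(s,s)$ and $(s,0)$. By Lemma \ref{caps}, $\gamma$ is a closed curve with image $\Lambda_s$. Let $\mu$ be the image of normalized length.

\subsection{Shield Lemma}
Let $K_n$ be the image of $\gamma_n$. The next lemma controls the contact between two arcs when the base of one trapezoid runs along a leg of another.

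\begin{lemma}[Shield]\label{shield}
The points $(x,0)$ and $(0,x)$ both lie in $K_n$ if and only if $x=0$ or $x=\ell_j$ for some $j>n$.
\end{lemma}

\begin{proof}
By \eqref{curve}, $K_n$ contains $SK_{n+1}$ and agrees with it in the half-plane $x+y<\ell_{n+1}$. So for $j>n$ it agrees with $S^{j-n}K_j$ in the half-plane $x+y<\ell_j$. If $\ell_{j+1}<x<\ell_j$, one of the two points lies outside $S^{j-n}T_j$, and hence outside $K_n$. If $x>\ell_{n+1}$, then $(0,x)\notin T_n$. Conversely, $K_n$ contains the origin and $S^{j-1-n}K_{j-1}$, and we have $\gamma_{j-1}(m_j)=(0,\ell_j)$ and $\gamma_{j-1}(2m_j)=(\ell_j,0)$.
\end{proof}

\subsection{The Measure of a Disc}
\begin{lemma}\label{disc}
For $z\in\Lambda_s$ and $0<\delta\le\ell_1$ we have $\mu(\mathbb D(z,\delta))\asymp\rho(\delta)$, with absolute constants. Every line is $\mu$-null.
\end{lemma}

\begin{proof}
It suffices to treat the image $\mu_0$ of length under $\gamma_0$, proving the upper bound for all centers and the lower bound for centers in $K$. Let $\ell_{n+1}\le\delta\le\ell_n$ with $n\ge1$.

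We claim that a disc of radius $\ell_n$ meets $O(1)$ members of $\mathcal T_n$. By \eqref{sub}, each member is completed by its own cap to an equilateral triangle of side $\ell_n$, unless it is one of the last two children of a trapezoid of level $n-1$. Those two children touch the completed triangle of the sibling just before them. So we can assign to each member a completed triangle which it touches, using each triangle at most three times. These triangles have disjoint interiors, and the claim follows by comparing areas.

A member of level $n+1$ has a parameter interval of length $m_{n+1}$. For a member of level $n$, the interval splits into pieces of length at most $m_{n+1}$. In the chart, the $j$-th piece is mapped into $G^j\triangle(\ell_{n+1})$. Since $G^2$ is a translation of length $\ell_{n+1}$, a disc of radius $\delta$ meets $O(\delta/\ell_{n+1})$ of these triangles. By \eqref{gauge},
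\[
\mu_0(\mathbb D(z,\delta))=O(\beta_{n+1}\delta)=O(\rho(\delta)).
\]

For the lower bound let $z=\gamma_0(t)$. Choose an interval $I\subset[0,1]$ containing $t$, of length $\beta_{n+1}\delta\le m_n$. The intervals of $\mathcal T_{n+1}$ have length $m_{n+1}$ or $m_{n+2}$, and each short one directly follows a long one. So $I$ overlaps at most $2\delta/\ell_{n+1}+3$ of them. Their arcs have diameter at most $\ell_{n+1}$, so $\gamma_0(I)\subset\mathbb D(z,5\delta)$. Thus $\mu_0(\mathbb D(z,5\delta))\ge\rho(\delta)/3$. This suffices, since $\rho$ is doubling.

Finally, a segment is covered by $O(1/\delta)$ discs of radius $\delta$, and $\rho(\delta)/\delta\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{dyn}}
(1) The order of the children gives a cyclic order on the lifts of $\mathcal T_n$ to the core. We claim that consecutive trapezoids share a boundary segment issuing from the point where their arcs join, except at the junction $(s,0)$. This holds for $A,B$ and for $B,C$. It holds for consecutive children in \eqref{sub}, along the images under $G^j$ of the line $x+y=q$. It persists under substitution, because the first and last children fill the two acute corners of their parent. The exceptional point $(s,0)$ belongs only to the first and last trapezoids.

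Choose a point in the relative interior of each shared segment, and choose $(s,0)$ at the exceptional junction. In each trapezoid, join its two chosen points to its centroid. This gives a simple closed polygon. If each trapezoid is crossed during its own parameter interval, the polygon stays within $\ell_n$ of $\gamma$.

Next, the sets $G^jSK_{n+1}$ lie in the triangles $G^j\triangle(q)$. Nonconsecutive triangles share at most a vertex. A point common to $\triangle(q)$ and $G\triangle(q)$ has the form
\[
(x,q-x)=SJ_q(0,x)=GS(x,0).
\]
By Lemma \ref{sym}, it lies in $SK_{n+1}\cap GSK_{n+1}$ exactly when $(0,x)$ and $(x,0)$ lie in $K_{n+1}$. By Lemma \ref{shield}, the arcs of two different children therefore meet in a countable set. If $\gamma_0(t)=\gamma_0(t')$ with $t\ne t'$, take a trapezoid of maximal level whose interval contains both. Then $t$ and $t'$ belong to different children. So $\gamma_0$ has only countably many multiple points.

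Similarly, the points of $A\cap B$ are $\iota_AJ_s(x,0)=\iota_B(0,x)$, and those of $B\cap C$ are $\iota_BJ_s(0,x)=\iota_C(x,0)$. In each case the two arcs meet in a countably infinite set. Since $A\cap C$ is a point, (1) follows.

\medskip
(2) The points which are not regular lie on countably many lines. So $\mu(\Lambda_s')=1$ by Lemmas \ref{caps} and \ref{disc}. An aperiodic point is interior to one lifted trapezoid of $\mathcal T_n$ and lies in no other. Its preimage thus lies in an interval of length at most $m_n$ for every $n$, and is a single point. As $\gamma$ is a closed map, it is a homeomorphism from $\gamma^{-1}(\Lambda_s')$ to $\Lambda'_s$. Lemma \ref{model} and Corollary \ref{rot} give $h\gamma=\gamma E$ on this set. Since $h$ permutes $\Lambda_s'$, (2) follows.

\medskip
(3) The first return of $E$ to $[0,2)$ is the irrational rotation by $1+\theta$ of $\R/2\Z$. The return time is $2$ on $[1-\theta,2-\theta)$ and $1$ on the complementary half circle. Hence $E$ is ergodic and all its orbits are equidistributed.

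We show that $E$ is weakly mixing. The argument uses odd denominators, as in the classical study of the half-circle cocycle by Conze and Keane \cite{CK}. Let $F\circ E=\lambda F$ with $|F|=1$. Restrict $F$ to $\R/2\Z$ and rescale this circle to $\R/\Z$. Put $\alpha=(1+\theta)/2$ and $\Phi(t)=F(t)/F(t+\frac12)$. Then
\[
\Phi(t+\alpha)=\lambda^{\chi(t)}\Phi(t),
\]
where $\chi$ equals $1$ and $-1$ on two complementary half-open half circles.

Infinitely many convergents $M/N$ of $\alpha$ have $N$ odd. For such a convergent put $\eta=\alpha-M/N$, so that $|\eta|<N^{-2}$. Compare the sums
\[
\chi_N(t)=\sum_{j=0}^{N-1}\chi(t+j\alpha)\qquad\text{and}\qquad\sum_{j=0}^{N-1}\chi\Big(t+\frac{N-1}2\eta+\frac{jM}N\Big).
\]
The second runs over an odd number of equally spaced points, so it equals $\pm1$. The sums differ on a set of measure at most
\[
\sum_{j=0}^{N-1}2\Big|j-\frac{N-1}2\Big|\,|\eta|=\frac{N^2-1}2|\eta|<\frac12.
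\]
Therefore
\[
\|\Phi(\cdot+N\alpha)-\Phi\|_1=\|\lambda^{\chi_N}-1\|_1\ge|\lambda-1|/2.
\]
The left side tends to zero, because $N\alpha\to0$ modulo $1$. So $\lambda=1$. Hence $E$, and with it $E^3$, is weakly mixing.

Let $\nu$ be a weak limit of empirical measures along an orbit of $E^3$. Since the $E$-orbit is equidistributed, $\nu$ is at most three times normalized length. So $\nu$ gives no mass to the discontinuities of $E^3$, and it is invariant. By the ergodicity of $E^3$, it equals normalized length. Thus every orbit of $E^3$ is equidistributed, and $E^3$ has only one invariant probability measure. Part (2) transfers these properties to $f_s$. \qed

\subsection{Proof of Theorem \ref{dim}}
By Lemma \ref{disc} and Section \ref{haus}, the restriction of $\mathcal H^\rho$ to $\Lambda_s$ is comparable to $\mu$. It is therefore finite, positive and carried by $\Lambda_s'$. It is invariant under the piecewise translation $f_s$, so it is a multiple of $\mu$ by Theorem \ref{dyn}(3).

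For $\ell_{n+1}\le\delta\le\ell_n$, the bounds \eqref{gauge} give
\[
\frac{\log\rho(\delta)}{\log\delta}=1+\frac{\log\beta_n}{\log\delta}+o(1).
\]
The main term is monotone in $\delta$ on this interval. So the lower and upper limits can be computed along $\delta=\ell_n$. By \eqref{size}, they are those of $\log Q_n/\log q_n$. Section \ref{haus} now gives all the dimensions, since $\Lambda'_s$ has full measure and is dense in $\Lambda_s$. \qed

\subsection{Proof of Theorem \ref{range}}\label{last}
The following inequality shows that every digit other than $1$ causes a definite loss.

\begin{lemma}\label{golden}
For all $n$ we have $Q_n\le4\,q_n^{d_*}\,\Pi_n^{-1/100}$.
\end{lemma}

\begin{proof}
Put $y_n=q_n+\phi q_{n-1}$, so that $y_0=1$. Since $1-\phi=\phi^2$,
\[
y_n-(1+a_n\phi)y_{n-1}=(a_n-1)\phi^2(q_{n-1}-q_{n-2})\ge0.
\]
This gives the first inequality below. The second comes from the norms of the matrices $\left(\begin{smallmatrix}2a_j&1\\1&0\end{smallmatrix}\right)$:
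\[
\prod_{j=1}^n(1+a_j\phi)\le2q_n,\qquad Q_n\le\prod_{j=1}^n\Big(a_j+\sqrt{a_j^2+1}\Big).
\]
It now suffices to show that $a+\sqrt{a^2+1}\le(1+a\phi)^{d_*}a^{-1/100}$ for integers $a\ge1$.

For $a=1$ there is equality, by the definition of $d_*$. For $a\ge2$ we claim that $a+\sqrt{a^2+1}\le(1+a\phi)^{9/5}$. At $a=2$ this follows from $(2+\sqrt5)^{10}<1860498<5^9$. For real $a\ge2$ the logarithmic derivatives satisfy
\[
\frac1{\sqrt{a^2+1}}\le\frac{9/5}{a+1/\phi},
\]
because $1/\phi<\frac45\sqrt5$. This proves the claim. Finally, $d_*-\frac95>\frac1{50}$ and $1+a\phi\ge\sqrt a$.
\end{proof}

Put $r_n=\log Q_n/\log q_n$ for $n\ge2$. Then $1\le r_n\le d_*+o(1)$, so all the dimensions lie in $[1,d_*]$. In particular $\Lambda_s$ has zero area. Almost every point is thus periodic, which completes the proof of Theorem \ref{per}.

\medskip
(1) Given $1\le d_1\le d_2\le d_*$, choose $u_i<v_i$ in $(1,d_*)$ with $u_i\to d_1$ and $v_i\to d_2$. Start with $a_0=a_1=a_2=1$, and choose the remaining digits in alternating nonempty blocks. In the $i$-th round, first take $a_n=1$ until $r_n>v_i$, and then take $a_n=n$ until $r_n<u_i$.

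The denominator of a concatenation of two digit strings is within a factor $2$ of the product of their denominators. Consider a block which starts after index $N$. Up to an error $O(1/N)$, the number $r_n$ is then a weighted mean of $r_N$ and a second number. That number is $d_*$ in a block of the first kind. It lies in $[1,1+\log2/\log N]$ in a block of the second kind, by \eqref{crude}. An infinite block would give $r_n\to d_*$ or $r_n\to1$, respectively, so every block ends.

Thus, up to $o(1)$, the sequence $r_n$ does not fall below its initial value in a block of the first kind, and does not exceed it in a block of the second kind. Also $|r_{n+1}-r_n|=O(\log n/n)$, so the overshoot at the end of a block tends to zero. Hence $\liminf r_n=d_1$ and $\limsup r_n=d_2$.

\medskip
(2) If $r_n\to d_*$, Lemma \ref{golden} gives $\log\Pi_n=o(\log q_n)$. By \eqref{crude}, $\log\Pi_n=o(n)$. Conversely, suppose that $\log\Pi_n=o(n)$. Then $q_n\le\phi^{-n}\Pi_n$ and $Q_n\ge(1+\sqrt2)^{n-1}$ give $\liminf r_n\ge d_*$.

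For the other endpoint, \eqref{crude} gives $r_n-1\asymp n/\log q_n$ and $\log q_n=\log\Pi_n+O(n)$. So $\liminf r_n=1$ exactly when $\frac1n\log\Pi_n$ is unbounded.

\medskip
(3) For $\ell_{n+1}\le\delta\le\ell_n$, the bounds \eqref{size}, \eqref{gauge} and Lemma \ref{golden} give
\[
\frac{\rho(\delta)}{\delta^{d_*}}\ge\frac{m_n}{3\ell_n^{d_*}}\ge\frac{q_n^{d_*}}{6Q_n}\ge\frac{\Pi_n^{1/100}}{24}.
\]
Since $\mathcal H^\rho(\Lambda_s)$ is finite, so is $\mathcal H^{d_*}(\Lambda_s)$, and the latter vanishes if $\Pi_n\to\infty$. Otherwise $a_n=1$ for all large $n$. Then $\rho(\delta)\asymp\delta^{d_*}$, and the measure is positive.

\medskip
(4) The number $m_n$ is the product of the values of $\vartheta$ at the first $n$ Gauss iterates of $s$. Since $x/3\le\vartheta(x)\le1$, the function $\log\vartheta$ is integrable. By the ergodic theorem, for almost every $s$,
\[
\frac{\log Q_n}{n}\to-\frac1{\log2}\int_0^1\frac{\log\vartheta(x)}{1+x}\,dx.
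\]
Dividing by $\lim\frac1n\log q_n=\pi^2/(12\log2)$ gives the formula. \qed

\section{Comparison with the Computational Data}\label{data}
This section is not used in the proofs. Let $\frac12<s<1$, so that $w=1-s$ and $b=2s-1$. Our point $(u,v)$ has the Cartesian coordinates
\[
\big(2u+v-1-\tfrac s2,\ \sqrt3\,(v-\tfrac s2)\big)
\]
in \cite{Y}. The sets $A,B,C$ become the trapezoids of the same names in \cite[Section 5.1]{Y}. The complement of the core consists of the three fixed triangles numbered $0$, $6$ and $11$ in \cite[Section 4.4]{Y}.

Suppose that the constant $c$ in \eqref{hform} takes the values $c_1,c_2,c_3$ along three steps of $h$. Then $f_s$ translates by $(c_2-c_3,\,c_3-c_1)$. Lemmas \ref{model} and \ref{return} allow the following triples, the last one only for $s<\frac23$.
\[
\begin{array}{c|c|c|c}
(c_1,c_2,c_3)&\text{vector}&\text{coefficient tuple}&\text{domain in \cite{Y}}\\ \hline
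(w,0,w)&(-w,0)&[2,-2,0,0]&D_1\\
(s,0,w)&(-w,-b)&[0,-1,-2,1]&D_2\\
(0,0,w)&(-w,w)&[1,-1,-1,1]&D_3\\
(0,w,0)&(w,0)&[-2,2,0,0]&D_4\cup D_5\\
(0,s,0)&(s,0)&[2,0,0,0]&D_8\\
(w,0,0)&(0,-w)&[1,-1,1,-1]&D_9\\
(w,0,s)&(-s,b)&[0,-1,2,-1]&D_{10}\\
(s,s,s)&(0,0)&[0,0,0,0]&D_7
\end{array}
\]
Here $[i,j,k,l]$ stands for the Cartesian vector $(is+j,\sqrt3(ks+l))$. These are the tuples listed in \cite[Section 7.1]{Y}.

With three centered parallelograms, $g^3$ would commute with $z\mapsto-z$. The set of translation vectors would then be symmetric modulo $(1,0)$, also after the cut-and-paste operation. The list contains $(-w,w)$ but no vector congruent to $(w,-w)$, so the data of \cite{Y} do not come from that placement.

\begin{thebibliography}{99}
\bibitem{AKT} R.~Adler, B.~Kitchens and C.~Tresser, \emph{Dynamics of non-ergodic piecewise affine maps of the torus}, Ergodic Theory Dynam. Systems \textbf{21} (2001), 959--999.
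\bibitem{AGPR} P.~Ashwin, A.~Goetz, P.~Peres and A.~Rodrigues, \emph{Embeddings of interval exchange transformations into planar piecewise isometries}, Ergodic Theory Dynam. Systems \textbf{40} (2020), 1153--1179.
\bibitem{BB} N.~B\'edaride and J.-F.~Bertazzon, \emph{An example of PET. Computation of the Hausdorff dimension of the aperiodic set}, arXiv:1512.01632.
\bibitem{CK} J.-P.~Conze and M.~Keane, \emph{Ergodicit\'e d'un flot cylindrique}, Publ. S\'em. Math. Inform. Rennes (1976), fasc.~2, exp.~5, 1--7.
\bibitem{F} K.~Falconer, \emph{Techniques in Fractal Geometry}, Wiley, 1997.
\bibitem{H} W.~P.~Hooper, \emph{Renormalization of polygon exchange maps arising from corner percolation}, Invent. Math. \textbf{191} (2013), 255--320.
\bibitem{LV} J.~H.~Lowenstein and F.~Vivaldi, \emph{Renormalization of a one-parameter family of piecewise isometries}, arXiv:1406.6910.
\bibitem{PR} P.~Peres and A.~Rodrigues, \emph{Existence of non-trivial embeddings of interval exchange transformations into piecewise isometries}, arXiv:1901.10406.
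\bibitem{RS} A.~M.~Rockett and P.~Sz\"usz, \emph{Continued Fractions}, World Scientific, 1992.
\bibitem{S} R.~E.~Schwartz, \emph{The Octagonal PETs}, Math. Surveys Monogr. \textbf{197}, Amer. Math. Soc., 2014.
\bibitem{Y} R.~Yi, \emph{The triple lattice PETs}, arXiv:1610.03814.
\end{thebibliography}

\end{document}
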